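\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Isom}{\operatorname{Isom}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{Chains of Mazur's Clasp and Their Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57K32; Secondary 57K10, 57R65}
\keywords{Mazur manifold, Jester manifold, hyperbolic Dehn filling,
thrice-punctured sphere, cosmetic surgery}

\begin{document}

\begin{abstract}
Mazur's knot and the Jester knot in $S^1\times S^2$ are closed chains of one and two clasps. We classify the contractible $4$-manifolds obtained from all such chains, with any number of clasps, any handedness at each clasp, and any framing. The unoriented boundary determines the framed knot. In particular, the boundaries arising from all cyclic covers of Mazur's knot are pairwise nonhomeomorphic. Calcut and Du proved this for covers of degree one and two with computer assistance. Our proof uses explicit hyperbolic structures and needs no computer. It also establishes their conjectures on the volumes of Jester manifold boundaries. Finally, we show that the classification does not extend to arbitrary knots: infinitely many chiral hyperbolic knots that meet a nonseparating sphere three times have two framings giving diffeomorphic contractible $4$-manifolds.
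\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The simplest contractible $4$-manifolds after the ball have one handle of each index $0$, $1$, and $2$. Such a manifold $V(\kappa,k)$ is specified by a knot $\kappa\subset S^1\times S^2$ of algebraic winding number $\pm1$ and a framing $k$. The first nontrivial example is due to Mazur~\cite{mazur}. Sparks~\cite{sparks} later built the Jester manifolds from a knot that double covers Mazur's. How much of the framed knot can be recovered from the homology sphere $\partial V(\kappa,k)$?

Two recent results address that question. Daemi, Lidman, and Miller Eismeier~\cite[Thm.~1.8]{dlm} proved that, for a fixed $\kappa$ not isotopic to $S^1\times\{*\}$, the \emph{oriented} boundary determines $k$. Their theorem does not compare different knots, and it leaves room for orientation-reversing homeomorphisms. Calcut and Du~\cite{cd} proved that the boundaries obtained from Mazur's knot and the Jester knot are all distinct, regardless of orientation. They described Mazur's knot exterior by means of a regular ideal octahedron, and treated the short filling slopes by computer.

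We treat every knot that can be assembled from their octahedral block. Cutting Mazur's knot along a sphere leaves a clasp and one further strand. For each sequence of signs $\e=(\e_1,\dots,\e_n)$, $n\ge1$, we join $n$ copies of this tangle in a cycle to form a \emph{chain knot} $K_\e\subset S^1\times S^2$. The sign $\e_j$ records the handedness of the $j$th clasp. The framings of $K_\e$ are naturally labeled by the numbers
\[
x\in\Z+\tfrac14(\e_1+\dots+\e_n),
\]
and $M(\e,x)$ denotes the resulting contractible $4$-manifold. In the notation of~\cite{cd}, the Mazur and Jester manifolds are
\[
M_k=M\big((+),k+\tfrac{13}{4}\big)
\quad\text{and}\quad
N_k=M\big((+,+),k+\tfrac{13}{2}\big).
\]
Our main result classifies the whole family.

\begin{theorem}\label{thm:main}
For any sign sequences $\e$ and $\e'$ and any framings $x$ and $x'$, the following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
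\item $\partial M(\e,x)$ and $\partial M(\e',x')$ are homeomorphic, regardless of orientation.
\item $M(\e,x)$ and $M(\e',x')$ are diffeomorphic, regardless of orientation.
\item After cyclically permuting and possibly reversing $\e'$, the pair $(\e',x')$ equals $(\e,x)$ or $(-\e,-x)$.
\end{enumerate}
\end{theorem}

The constant sequence $(+,\dots,+)$ gives the preimage $K_n$ of Mazur's knot in the $n$-fold cover of $S^1\times S^2$. The main theorem of~\cite{cd} is the part $n\le2$ of the following special case.

\begin{corollary}\label{cor:covers}
The homology spheres $\partial V(K_n,k)$, for all $n\ge1$ and all $k\in\Z$, are pairwise nonhomeomorphic, regardless of orientation.
\end{corollary}

By~\cite{dlm}, at most two framings of any nontrivial $\kappa$ share a boundary. Two framings certainly can share a boundary when $\kappa$ is amphichiral. By Theorem~\ref{thm:main}, that is the only way it happens for chain knots, and one might expect the same for all knots. Our second result shows otherwise, even for the smallest nontrivial geometric winding number.

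\begin{theorem}\label{thm:counter}
There are infinitely many hyperbolic knots $\kappa\subset S^1\times S^2$ of algebraic winding number one with the following properties. The knot meets $\{*\}\times S^2$ in three points. Its exterior has no orientation-reversing self-homeomorphism. It has framings $k\ne l$ such that $V(\kappa,k)$ and $V(\kappa,l)$ are diffeomorphic.
\end{theorem}

Chirally cosmetic fillings along inequivalent slopes of hyperbolic manifolds were found by Bleiler, Hodgson, and Weeks~\cite{bhw} and by Ichihara and Jong~\cite{ij}. Ren~\cite{ren} recently found such fillings on knot exteriors in $S^3$. Theorem~\ref{thm:counter} uses Ren's mechanism, in which an orientation-reversing symmetry permutes the three components of a Brunnian link. Our contribution there is a link for which the mechanism produces Mazur-type manifolds.

The proof of Theorem~\ref{thm:main} follows~\cite{cd} in seeking a geometric characterization of the core of the filling. The bound of Futer, Purcell, and Schleimer~\cite{fps} used there covers every framing only when $n\ge45$. We instead solve the gluing equations for all chains at once. Related computations were made by Neumann and Reid~\cite{nr} for the Whitehead link, and by Gao~\cite{gao} for the character variety of Mazur's knot exterior, the census manifold $m137$. Our solution shows that, for $n\ge2$, the volume of the boundary determines $n$ and $|x|$. For $n\ge3$, it singles out the core among all closed geodesics. All decimal bounds in the proofs come from evaluating elementary functions.

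Throughout, $v_8=3.66386\ldots$ is the volume of the regular ideal octahedron. We do not distinguish a compact manifold with torus boundary from its interior when discussing hyperbolic structures.

\section{Chain Knots}\label{sec:chains}

Write $S^2=\R^2\cup\{\infty\}$. The \emph{clasp tangle} in $S^2\times[-1,1]$ has three arcs. The \emph{vertical strand} is $\{\infty\}\times[-1,1]$. The \emph{upper hook} is a symmetric U-shaped arc in the plane $x_2=0$, with endpoints $(\pm1,0,1)$ and lowest point $(0,0,-\frac12)$. The \emph{lower hook} is its image under the half-turn $(x_1,x_2,x_3)\mapsto(x_2,x_1,-x_3)$. This half-turn and the reflections in the planes $x_1=0$ and $x_2=0$ generate a group of eight symmetries of the tangle.

A \emph{marking} is a choice of one endpoint of each hook. The four markings form two orbits under the orientation-preserving symmetries, and the orientation-reversing symmetries exchange these orbits. Each marking is preserved by a half-turn that exchanges top and bottom.

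Mazur's knot is obtained by gluing the top of the clasp tangle to its bottom~\cite[\S3]{cd}. The ends of the vertical strand are not glued to each other, since the result is connected. So exactly one end of the upper hook is glued to an end of the lower hook. These two ends form a marking. We call its orbit \emph{positive} and the other orbit \emph{negative}.

Given $\e=(\e_1,\dots,\e_n)$, take $n$ clasp tangles and give the $j$th a marking of sign $\e_j$. Glue the top of each to the bottom of the next, cyclically and compatibly with orientations. Match the marked ends with each other, and match the vertical strand on either side with the unmarked hook end on the other. This determines each gluing up to isotopy relative to the three points.

The result is the chain knot $K_\e\subset S^1\times S^2$. It runs up the $j$th vertical strand, through the next lower hook, through the $j$th upper hook, and into the next vertical strand. So it is connected and has algebraic winding number one. Attaching a $2$-handle to $S^1\times D^3$ along $K_\e$, with any framing, therefore gives a contractible manifold with homology sphere boundary. Mazur's knot is $K_{(+)}$, and the Jester knot is its double cover $K_{(+,+)}$.

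We will use the theorem of Laudenbach and Po\'enaru~\cite{lp} that every diffeomorphism of $\#^m(S^1\times S^2)$ extends over $\natural^m(S^1\times D^3)$. It implies that equivalent framed links give diffeomorphic $4$-manifolds.

\section{Chain Knot Exteriors and the Octahedron}\label{sec:oct}

Let $X_\e$ be the exterior of $K_\e$. It is a union of $n$ copies of the exterior $B$ of the clasp tangle, which we call \emph{blocks}. The block is the Whitehead link exterior cut along a thrice-punctured sphere. It is a regular ideal octahedron with two pairs of faces identified; see~\cite[\S3]{cd} and~\cite[\S3.3]{thurston}. In coordinates, let
\[
a(z)=z+1,\quad b(z)=\frac{z}{2iz+1},\quad
\alpha=\infty,\quad \beta=0,\quad \gamma=\frac{-1+i}{2}.
\]
Then
\begin{equation}\label{eq:fixed}
a\alpha=\alpha,\qquad b\beta=\beta,\qquad ab\gamma=ba\gamma.
\end{equation}
The octahedron has poles $\alpha,\beta$ and equatorial vertices $\gamma,a\gamma,ab\gamma,b\gamma$. The face $(\alpha,\gamma,b\gamma)$ is glued to its image under $a$, and $(\beta,\gamma,a\gamma)$ to its image under $b$. The other faces form two totally geodesic thrice-punctured spheres. The elements $a$ and $b$ are meridians of the hooks, and $(ba)^{-1}ab$ is a meridian of the vertical strand. Scaled to have circumference one, the cusp annulus of each hook has width $1$, and that of the vertical strand has width $\frac14$.

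An isometry of $B$ is determined by its restriction to the top sphere, and it preserves the cusp of the vertical strand. So the isometries of $B$ are just the eight symmetries above.

We need a triangulation that is compatible with every gluing of blocks. Cut the octahedron into four tetrahedra around the edge $\alpha\beta$. The face pairings join these into two pyramids over ideal quadrilaterals in $\partial B$. Cut each pyramid along the other diagonal of its base. This triangulates $B$ by
\begin{equation}\label{eq:tets}
\begin{aligned}
&(\alpha,b^{-1}\alpha,\gamma,\beta), &\qquad&(\alpha,b\alpha,ab\gamma,\beta),\\
&(\beta,a^{-1}\beta,\gamma,\alpha), &&(\beta,a\beta,ab\gamma,\alpha).
\end{aligned}
\end{equation}
In each tetrahedron $(p_1,p_2,p_3,p_4)$, the first three vertices span a face in $\partial B$, and the shape
\[
\frac{(p_4-p_2)(p_3-p_1)}{(p_3-p_2)(p_4-p_1)}
\]
equals $i$. The only interior edge is $\alpha\beta$. The edges on each boundary sphere are its three \emph{seams}, the simple geodesics joining distinct punctures.

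Gluing blocks by isometries, as in Adams~\cite{adams}, gives $X_\e$ a complete hyperbolic structure of volume $nv_8$ and a triangulation with $4n$ tetrahedra. The meridian $\mu$ is the unique slope that is null-homologous in $X_\e$. Develop the cusp torus in $\C$ so that $\mu=1$, with the orientation convention of~\cite{cd}. A framing curve, suitably oriented, is then
\[
\lambda=x+\tfrac94ni,\qquad x\in\R.
\]
We label the framing by $x$. Orientation-preserving homeomorphisms of exteriors preserve labels, and orientation-reversing ones negate them. By~\cite[\S6]{cd}, the framing $k$ has label $k+\frac{13}{4}$ for Mazur's knot and $k+\frac{13}{2}$ for the Jester knot.

\begin{lemma}\label{lem:labels}
The framing labels of $K_\e$ form the set $\Z+\frac14\sum\e_j$.
\end{lemma}

\begin{proof}
On each gluing sphere, the punctures have three different roles: the marked end, the end of the vertical strand below, and the end of the vertical strand above. Use a fixed rule, in terms of these roles, to choose a seam endpoint on each cusp circle. Modulo $\Z$, the label $x$ is the sum of the horizontal displacements between chosen points across the $3n$ cusp annuli. The contribution of a block depends only on its sign, and reflecting the block in a vertical plane negates it. Mazur's knot shows that a positive block contributes $\frac14$.
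\end{proof}

Call an embedded, totally geodesic thrice-punctured sphere in a hyperbolic link exterior \emph{meridional} if all of its boundary curves are meridians.

\begin{lemma}\label{lem:disjoint}
Distinct meridional spheres are disjoint.
\end{lemma}

\begin{proof}
Their intersection consists of properly embedded geodesics. A thrice-punctured sphere has no simple closed geodesic, so each of these runs out a cusp. But in a cusp, the two surfaces consist of parallel, disjoint annuli.
\end{proof}

\begin{proposition}\label{prop:exteriors}
Every isometry $X_\e\to X_{\e'}$ carries marked blocks to marked blocks. There is a homeomorphism $X_\e\to X_{\e'}$ carrying the framing $x$ to the framing $x'$ if and only if condition \textup{(3)} of Theorem~\ref{thm:main} holds.
\end{proposition}

\begin{proof}
Miyamoto~\cite{miyamoto} proved that a finite-volume hyperbolic $3$-manifold with totally geodesic boundary $F$ has volume at least $\frac12|\chi(F)|v_8$. So $X_\e$ cannot contain $n+1$ disjoint totally geodesic thrice-punctured spheres. By Lemma~\ref{lem:disjoint}, the $n$ gluing spheres are its only meridional spheres. An isometry preserves meridians, so it carries blocks to blocks. It preserves markings, since the marked punctures are those where two hooks meet. Hence it preserves all signs and labels, or negates all of them, according to its effect on orientation. With Mostow--Prasad rigidity, this gives condition (3).

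Conversely, a cyclic permutation renumbers the blocks. A reversal is realized by the marking-preserving half-turn in every block. Negation is realized by reflecting every block.
\end{proof}

\section{Deforming the Block}\label{sec:deform}

Let $u\in\C$ with $|u|\le\frac32$. It will be the complex length of the meridian. Put
\[
r=e^{u/4},\qquad y=r-r^{-1},\qquad t=y^2=2\cosh\tfrac u2-2.
\]
On this disk, $|t|<0.59$ and $|y\sinh\frac u2|<0.64$. So the following formulas define holomorphic functions $\nu,\sigma,\phi,\theta$ that vanish at $u=0$:
\begin{gather*}
\sin\nu=y\sinh\tfrac u2,\qquad
e^{\sigma\pm i\phi}=\cos\nu\pm iy\cosh\tfrac u2,\\
(r^3+r^{-3})\,e^{\pm i\theta}=2\cosh^2\tfrac u2\pm iy\cos\nu.
\end{gather*}
Here $4\cos^2\nu=4-4t^2-t^3$. The two formulas for $\theta$ agree because the product of their right sides is $(1+t)^2(4+t)=(r^3+r^{-3})^2$. We have
\begin{equation}\label{eq:ids}
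e^{2\sigma}=1+t,\quad \cosh\tfrac u2=e^\sigma\cosh\sigma,\quad
\cos\nu=e^\sigma\cos\phi,\quad \sin\phi=y\cosh\sigma.
\end{equation}
As $u\to0$, we have $\phi\sim u/2$ and $\theta\sim u/4$, while $\nu$ and $\sigma$ are $O(u^2)$. Set
\[
\Theta=4\phi+\theta,\qquad P=e^{\sigma+i\phi},\qquad Q=e^{\sigma-i\phi}.
\]
The identities below follow from the definitions and
\[
PQ=r^2-1+r^{-2},\qquad P-Q=i(r^3-r+r^{-1}-r^{-3}).
\]

For $u\neq0$, redefine
\[
a(z)=e^uz,\qquad b(z)=\frac{Qz-1}{z-P}=Q+\frac{t}{z-P}.
\]
We compute
\begin{equation}\label{eq:diffs}
e^{\pm i\nu}-P=-iyr^{\mp2},\quad
r^{\pm2}P-P=\pm yr^{\pm1}P,\quad
r^{\pm2}/Q-P=\pm yr^{\mp1}/Q.
\end{equation}
The fixed points of $b$ are $e^{\pm i\nu}$, with multipliers $e^{\pm u}$. Also, $b(r^{\pm2}P)=r^{\pm2}/P$ and $b(r^{\pm2}/Q)=r^{\pm2}Q$. Hence $(ba)^{-1}ab$ fixes $r^{-2}P$ and $r^{-2}/Q$. Its multipliers $b'(z)/b'(az)$ at these points are $e^u$ and $e^{-u}$.

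Write $[\zeta,\delta]$ for the geodesic in $\Hy^3$ with endpoints $e^{\zeta\pm\delta}$. Let $\ell_1$ be the axis of $a$, let $\ell_2=b^{-1}\ell_1$, let $\ell_3$ be the axis of $(ba)^{-1}ab$, and let $\ell_4$ be the axis of $b$.

The map $z\mapsto1/z$ conjugates $(a,b)$ to $(a^{-1},b^{-1})$. The pair $(b,a)$ is also conjugate to $(a,b)$. Indeed, $a$ and $b$ have lifts to $SL_2(\C)$ of equal trace, and an irreducible pair is determined up to conjugacy by its two traces and the trace of its product.

\begin{lemma}\label{lem:table}
For each $j$, an orientation-preserving isometry moves $\ell_j$ to the vertical axis $(0,\infty)$ and the other lines to the positions in row $j$ of Table~\ref{tab:lines}.
\end{lemma}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|cccc}
$j$ & $\ell_1$ & $\ell_2$ & $\ell_3$ & $\ell_4$\\
\hline
$1$ & axis & $[i\phi,\sigma]$ & $[i\phi-\frac u2,\sigma]$ & $[0,i\nu]$\\
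$2$ & $[-i\phi,\sigma]$ & axis & $[-i\phi-\frac u2,\sigma]$ & $[0,i\nu]$\\
$3$ & $[0,\sigma]$ & $[-\frac u2,\sigma]$ & axis & $[-\frac u4-i\theta,\sigma]$\\
$4$ & $[0,i\nu]$ & $[-u,i\nu]$ & $[i\phi-\frac u2,\sigma]$ & axis
\end{tabular}
\medskip
\caption{The four lines as seen from each of them.}
\label{tab:lines}
\end{table}

\begin{proof}
Row 1 is the original position. For row 2, apply $b$. For row 4, apply the isometry that conjugates $(a,b)$ to $(b,a)$. For row 3, let
\[
f(z)=\frac{z-r^{-2}P}{z-r^{-2}/Q}.
\]
It sends the ends of $\ell_1$ to $1$ and $PQ$, and the ends of $\ell_2$ to $r^{-2}$ and $r^{-2}PQ$. By~\eqref{eq:diffs},
\[
f(e^{i\nu})=\frac{r^{-3}-iP}{r^3-iQ},\qquad
f(e^{-i\nu})=\frac{PQ\,(r^3+iP)}{r^2(r^{-3}+iQ)}.
\]
With $C=r^3+r^{-3}$, expanding gives
\begin{gather*}
(r^3-iQ)(r^3+iP)=rC,\qquad (r^{-3}+iQ)(r^{-3}-iP)=C/r,\\
(r^{-3}-iP)(r^3+iP)=2+t-iyP=Ce^{-i\theta}.
\end{gather*}
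So the ends of $\ell_4$ go to $e^{-i\theta}/r$ and $PQe^{-i\theta}/r$. The map $e^{-\sigma}f$ gives row 3.
\end{proof}

\begin{proposition}\label{prop:deform}
The edge equations of $X_\e$ have a holomorphic family of solutions over $|u|\le\frac32$ that is complete at $u=0$. For $u\neq0$, it has these properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Each tetrahedron is congruent to some $(p_1,p_2,p_3,p_4)$, where $p_j$ is an end of $\ell_j$ and $p_2=b^{-1}p_1$. The axes of the meridians at its vertices correspond to $\ell_1,\dots,\ell_4$.
\item Each shape is $i\exp(\pm\frac u2\pm\frac u4\pm\sigma\pm i\phi)$ for some choice of the four signs.
\item The logarithmic holonomy of $\mu$ is $u$, and that of the framing curve with label $x$ is $xu+in\Theta(u)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose ends $\alpha$ of $\ell_1$, $\beta$ of $\ell_4$, and $\gamma$ of $\ell_3$. Then~\eqref{eq:fixed} holds, so~\eqref{eq:tets} defines four tetrahedra whose faces are paired by the same words in $a$ and $b$ as before. They are permuted transitively by the substitutions
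\[
(a,b,\alpha,\beta,\gamma)\mapsto(a^{-1},b^{-1},\alpha,\beta,ab\gamma)
\quad\text{and}\quad
(a,b,\alpha,\beta,\gamma)\mapsto(b,a,\beta,\alpha,\gamma).
\]
By the two conjugacies above, each is congruent to the first tetrahedron for some choice of ends. That proves (a).

If $p_1=\infty$, then $p_2=P$, and~\eqref{eq:diffs} shows that the shape is $ir^{\mp2}r/P$ or $ir^{\mp2}Q/r$. If $p_1=0$, the map $z\mapsto1/z$ gives the same configuration with $u$ replaced by $-u$. That proves (b). In particular, all shapes tend to $i$ as $u\to0$.

The tetrahedra close up around the interior edge, so its logarithmic edge equation holds by continuity from $u=0$. The core of each cusp annulus has logarithmic holonomy $\pm u$. The sign changes when we choose the other end of the corresponding axis. In every block, choose the ends so that $\mu$ has holonomy $u$ in all three annuli.

For a seam $e$, let $s_e$ be the sum of the logarithmic shapes around $e$, minus $2\pi i$. A cusp circle of a gluing sphere meets two seams $e$ and $e'$. The logarithmic holonomies of its two pushoffs differ by $\pm(s_e+s_{e'})$. Thus $s_e+s_{e'}=0$ for all three pairs of seams of that sphere, and every $s_e$ vanishes.

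It remains to treat the framing curve. Develop the cusp triangulation in $\C^*$, with the meridian axis vertical. Each vertex is an end $e^{\zeta+\delta}$ of a neighboring axis $[\zeta,\delta]$, where $\delta\in\{\pm\sigma,\pm i\nu\}$. The number $\delta$ is unchanged by the peripheral group. So the logarithmic holonomy of a closed edge path is the sum of the increments of $\zeta$.

Read these increments from Table~\ref{tab:lines}. Up to real multiples of $u$, an edge contributes $\pm i\theta$ if it crosses the annulus of a vertical strand. It contributes $\pm i\phi$ if it joins the interior vertex of a hook annulus to the boundary of that annulus. All other edges contribute zero. Dividing by $u$ and letting $u\to0$ recovers the Euclidean cusp with $\mu=1$. Hence the sign is $+$ exactly when the edge points in the positive imaginary direction there. The framing curve crosses $2n$ hook annuli and $n$ others in that direction. Its holonomy is therefore $x'u+in\Theta$ for a real constant $x'$, and the same limit gives $x'=x$.
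\end{proof}

\section{Hyperbolic Dehn Filling and Volume}\label{sec:filling}

By Proposition~\ref{prop:deform}, the filling equation for $\partial M(\e,x)$ is
\begin{equation}\label{eq:filling}
xu+in\Theta(u)=2\pi i.
\end{equation}
It does not involve the individual signs. We will solve it in the disk
\[
\Delta=\{u:|u-\tfrac34|\le\tfrac34\}.
\]
Put $G(u)=4\Theta(u)/(9u)$.

\begin{lemma}\label{lem:series}
For $|u|\le\frac32$,
\[
\Big|G(u)-1-\tfrac{5}{288}u^2-\tfrac{275}{18432}u^4\Big|\le\tfrac1{10}\big(\tfrac23|u|\big)^6.
\]
On $\Delta$, we have $\Re G\ge0.932$, and hence $\Re(\Theta/u)>2\pi/3$.
\end{lemma}

\begin{proof}
Differentiate $\sin\phi=\frac{y(2+t)}{2\sqrt{1+t}}$ and $\cos\theta=\frac{(2+t)^2}{2(1+t)\sqrt{4+t}}$ with respect to $u$ to get
\[
\phi'=\frac{(2+3t+2t^2)(4+t)}{16(1+t)\cosh\frac u4\cos\nu},\qquad
\theta'=\frac{(2+t)(2-5t-t^2)}{16(1+t)\cosh\frac u4\cos\nu}.
\]
Therefore
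\[
\tfrac49\Theta'=
\frac{1+\frac13t+\frac{25}{36}t^2-\frac{t^3}{2(1+t)}}{\sqrt{(1+\frac14t)(1-t^2-\frac14t^3)}}
=1+\tfrac5{96}u^2+\tfrac{1375}{18432}u^4+\cdots.
\]
The series $t=u^2/4+u^4/192+\cdots$ has nonnegative coefficients. So the Taylor coefficients of $\frac49\Theta'$ are bounded in absolute value by those of
\[
\frac{1+\frac13t+\frac{25}{36}t^2+\frac{t^3}{2(1-t)}}{\sqrt{(1-\frac14t)(1-t^2-\frac14t^3)}}
=1+\tfrac{11}{96}u^2+\tfrac{1495}{18432}u^4+\cdots.
\]
At $u=\frac32$, where $t<0.59$, this function is less than $2.361$, and its three displayed terms sum to more than $1.668$. The remaining terms sum to less than $0.7$. Passing from $\frac49\Theta'$ to $G$ divides each of them by at least $7$. That proves the first claim.

Since $\Re G$ is harmonic, it suffices to prove the second claim on $\partial\Delta$. There, $u=\frac32e^{i\psi}\cos\psi$. With $q=\cos^2\psi$, the first claim gives
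\begin{align*}
\Re G-1&\ge\tfrac5{128}q(2q-1)+\tfrac{22275}{294912}q^2(8q^2-8q+1)-\tfrac1{10}q^3\\
&\ge-0.605\,q^3(1-q)-q(0.0391-0.1536q+0.1q^2).
\end{align*}
On $[0,1]$, the last two terms are at least $-0.064$ and $-0.004$ respectively.
\end{proof}

\begin{lemma}\label{lem:positive}
For $u\in\Delta$, every shape has positive imaginary part.
\end{lemma}

\begin{proof}
By~\eqref{eq:ids}, the Taylor coefficients of $\phi$ are bounded in absolute value by those of $\arcsin\big(y\cosh(\frac12\log(1-t))\big)$. This odd function has linear term $u/2$. It is less than $1.01$ at $u=1.5$ and less than $0.487$ at $u=0.92$. Hence
\begin{equation}\label{eq:phi}
|\phi-\tfrac u2|\le0.26\big(\tfrac23|u|\big)^3\ \text{ for }|u|\le\tfrac32,
\qquad
|\phi-\tfrac u2|\le0.027\ \text{ for }|u|\le0.92.
\end{equation}
Let $u=\xi+i\eta\in\Delta$. Then $|\eta|\le\frac34$ and $\xi|\eta|\le27\sqrt3/64$. So
\begin{equation}\label{eq:t}
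\Re(1+t)\ge2\cos\tfrac38-1>0.86,\qquad
|\Im t|=2\sinh\tfrac\xi2\,|\sin\tfrac\eta2|<0.41,
\end{equation}
and $|\Im\sigma|<0.24$. Also, $\frac12\xi+\frac34|\eta|\le\frac38+\frac{3\sqrt{13}}{16}<1.06$. By Proposition~\ref{prop:deform}(b), the argument of each shape differs from $\pi/2$ by at most
\[
\tfrac34|\eta|+|\Re\phi|+|\Im\sigma|<1.06+0.26+0.24<\pi/2.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:solve}
For $n\ge2$ and $x\in\R$, equation~\eqref{eq:filling} has a unique solution $u\in\Delta$. It lies in the interior of $\Delta$ and depends analytically on $x$. If $n\ge3$, then $|u|<0.92$.
\end{proposition}

\begin{proof}
The equation says that $u$ is fixed by the map $u\mapsto2\pi/(n\Theta(u)/u-ix)$. The interior of $\Delta$ is the set $\Re(1/u)>\frac23$. By Lemma~\ref{lem:series}, the map sends $\Delta$ into its interior. By Rouch\'e's theorem, it has a unique fixed point, which is simple and so varies analytically.

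Let $n\ge3$ and write $u=|u|e^{i\psi}$. Taking the real part of $1/u$ gives
\begin{equation}\label{eq:cos}
\cos\psi=\tfrac{9n}{8\pi}|u|\Re G\ge1.074\,|u|\Re G\ge|u|.
\end{equation}
Suppose $|u|\ge0.92$. Then $|u|\le1$, $\cos2\psi\ge0.69$, and $\cos4\psi\ge-0.05$. Lemma~\ref{lem:series} gives
\[
\Re G\ge1+0.0101-0.0008-0.0088>1.
\]
Now~\eqref{eq:cos} gives $|u|\le0.932$ and $\cos\psi\ge0.988$. So $\cos2\psi\ge0.952$ and $\cos4\psi\ge0.81$, and
\[
\Re G\ge1+0.0139+0.0086-0.0058>1.016.
\]
But then~\eqref{eq:cos} gives $\cos\psi>1$.
\end{proof}

We now apply Thurston's description of Dehn filling~\cite[Ch.~4]{thurston}. Suppose that positively oriented tetrahedra satisfy the edge equations and that a slope has logarithmic holonomy $2\pi i$. Then their metric completion is a hyperbolic structure on the filling along that slope, and the completion adds exactly the core, as a simple closed geodesic.

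Thus, for $n\ge2$, the manifold $\partial M(\e,x)$ is hyperbolic. The core $c$ of the filling is a geodesic of complex length $u$, and our tetrahedra tile its complement.

\begin{theorem}\label{thm:volume}
For $n\ge2$, the volume of $\partial M(\e,x)$ is a function $\mathcal V_n(x)$ of $n$ and $x$ alone. This function is even and strictly increasing in $|x|$, and
\[
nv_8-\frac{3\pi}{2n}\le\mathcal V_n(x)<nv_8.
\]
In particular, the volume exceeds $(n-1)v_8$ and determines both $n$ and $|x|$.
\end{theorem}

\begin{proof}
Let $v(u)=xu+in\Theta(u)$. By Neumann and Zagier~\cite{nz}, the total volume of the tetrahedra is
\[
nv_8+\tfrac14\Im(u\bar v)+\tfrac14\Im\int_0^u(v\,du-u\,dv)
\]
for $u$ near $0$. Both expressions are real analytic, so the formula holds on $\Delta$. At the solution of~\eqref{eq:filling}, it becomes
\[
\mathcal V_n(x)=nv_8+\tfrac12\Im\int_0^{u}\big(xw+in\Theta(w)-2\pi i\big)\,dw.
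\]
This defines $\mathcal V_n$ for every real $x$. Since $\Theta$ has real Taylor coefficients, replacing $x$ by $-x$ replaces $u$ by $\bar u$. So $\mathcal V_n$ is even.

The integrand vanishes at $w=u$, so $\mathcal V_n'(x)=\frac14\Im(u^2)$. By~\eqref{eq:filling}, $u$ is real only when $x=0$, and $u\sim2\pi i/x$ as $x\to\infty$. Hence $u$ lies in the open first quadrant for $x>0$. So $\mathcal V_n$ increases strictly on $[0,\infty)$, with limit $nv_8$. Finally, $u$ is real at $x=0$, and Lemma~\ref{lem:series} gives
\[
nv_8-\mathcal V_n(0)=\pi u-\frac n2\int_0^u\Theta(w)\,dw
\le\pi u-\frac{n\pi}{6}u^2\le\frac{3\pi}{2n}<v_8.\qedhere
\]
\end{proof}

\section{The Core Geodesic}\label{sec:core}

In this section, $n\ge3$ and $Y=\partial M(\e,x)$. We show that the lifts of $c$ to $\Hy^3$ are far from each other, but that no point is very far from all of them. Since $|u|<0.92$, the definitions give
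\begin{equation}\label{eq:small}
|t|<0.216,\quad |\sigma|<0.122,\quad |\sin\nu|<\tfrac29,\quad |\nu|<0.225,\quad |\theta|<0.33.
\end{equation}
For the last bound, use $\sin\theta=y\cos\nu/(2\cosh\frac{3u}4)$ with $|y|<0.465$, $|\cos\nu|<1.026$, and $|\cosh\frac{3u}{4}|>0.75$.

Represent an oriented geodesic by a traceless matrix $\ell$ with $\ell^2=I$ that fixes its ends, and put $\langle\ell,\ell'\rangle=\frac12\operatorname{tr}(\ell\ell')$. This number is the hyperbolic cosine of the complex distance between the geodesics. So the real distance satisfies
\begin{equation}\label{eq:dist}
\cosh d(\ell,\ell')\ge\max\big\{|\langle\ell,\ell'\rangle|,\ |\langle\ell,\ell'\rangle^2-1|^{1/2}\big\}.
\end{equation}
We orient our lines by
\[
\ell_1=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\qquad
[\zeta,\delta]=\frac1{\sinh\delta}\begin{pmatrix}\cosh\delta&-e^{\zeta}\\ e^{-\zeta}&-\cosh\delta\end{pmatrix}.
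\]
Then $\langle\ell_1,[\zeta,\delta]\rangle=-\coth\delta$, and
\begin{equation}\label{eq:inner}
\big\langle[\zeta,\delta],[\zeta',\delta']\big\rangle
=\frac{\cosh\delta\cosh\delta'-\cosh(\zeta-\zeta')}{\sinh\delta\sinh\delta'}.
\end{equation}
Put $h=\coth\sigma=(2+t)/t$. Row 1 of Table~\ref{tab:lines} and~\eqref{eq:ids} give
\begin{equation}\label{eq:gram}
\begin{gathered}
\langle\ell_1,\ell_2\rangle=\langle\ell_1,\ell_3\rangle=\langle\ell_2,\ell_3\rangle=-h,\qquad
\langle\ell_3,\ell_4\rangle=h,\\
\langle\ell_1,\ell_4\rangle=-\langle\ell_2,\ell_4\rangle=i\cot\nu.
\end{gathered}
\end{equation}
Each vertex of a lifted tetrahedron is an end of a unique lift of $c$, namely the axis of the meridian there. We call these four lifts the \emph{lines} of the tetrahedron.

\begin{lemma}\label{lem:tube}
Distinct lifts $\ell$ and $\ell'$ of $c$ satisfy $\cosh d(\ell,\ell')\ge\frac92$.
\end{lemma}

\begin{proof}
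For two lines of one tetrahedron, this follows from~\eqref{eq:dist} and~\eqref{eq:gram}, because $|h|>8$ and $1/|\sin\nu|>\frac92$.

Define $R$ by $\cosh2R=\frac92$, so that $\cosh^2R=\frac{11}4$. We claim that each line of a tetrahedron is farther than $R$ from the opposite face. Move the line to the vertical axis as in Table~\ref{tab:lines}. By~\eqref{eq:phi} and~\eqref{eq:small}, the logarithms of any two vertices of the face differ by at most one of
\[
|u|,\qquad \tfrac{|u|}2+2|\sigma|,\qquad \tfrac{|u|}4+|\theta|+2|\sigma|,\qquad
\tfrac{|u|}{\sqrt2}+0.027+|\sigma|+|\nu|.
\]
Here we used that, in row 4, the logarithms of $p_1$ and $p_2$ differ by exactly $u$. All four numbers are less than $1.1$. By Jung's theorem, the three logarithms lie in a disk of radius $\varrho=0.64>1.1/\sqrt3$. After a complex scaling, that disk is centered at $0$.

For $|\zeta|\le\varrho$, the power series of $\log\cos$ shows that $\cosh(\Re\zeta)\cos\varrho\le\cos(\Im\zeta)$. Equivalently, $|e^\zeta-\sec\varrho|\le\tan\varrho$. So the face lies in the half-ball over the disk $|z-\sec\varrho|\le\tan\varrho$. The distance $d$ from the axis to this half-ball satisfies $\cosh^2d=1/\sin^2\varrho>2.8$. That proves the claim.

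Now move any lift $\ell$ to the vertical axis, so that the tetrahedra having $\ell$ as a line have a vertex at $\infty$. Their cusp triangles cover $\C^*$. By the claim, the open tube of radius $R$ about $\ell$ lies above their bottom faces. So this tube, apart from $\ell$ itself, lies in the union of these tetrahedra. If two such tubes met, they would share an interior point of a tetrahedron. Their axes would then be two lines of that tetrahedron at distance less than $2R$, which we have excluded.
\end{proof}

\begin{lemma}\label{lem:cover}
Every point of $Y$ is within distance $\rho$ of $c$, where $\cosh^2\rho=\frac{4}{3|t|}+\frac{11}8$.
\end{lemma}

\begin{proof}
We first find a point within $\rho$ of all four lines of a tetrahedron. By~\eqref{eq:gram}, the vectors
\[
\ell_1+\ell_2+\ell_3,\qquad \ell_1-\ell_2,\qquad \ell_1+\ell_2-2\ell_3
\]
are orthogonal, with squares $-3(4+t)/t$, $4(1+t)/t$, and $12(1+t)/t$. Normalize them to an orthonormal basis $e_1,e_2,e_3$. Up to signs, this basis is conjugate to the Pauli matrices. So it consists of three geodesics that meet orthogonally at a point $o$. For any geodesic $\ell$, the half-turn about $\ell$ moves $o$ by $2d(o,\ell)$, and the usual matrix norm formula for displacement gives
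\[
\cosh2d(o,\ell)=\sum_j|\langle\ell,e_j\rangle|^2.
\]
For $\ell_1$, $\ell_2$, and $\ell_3$, this sum times $|t|$ equals
\[
\tfrac13|4+t|+\tfrac43|1+t|\le\tfrac83+\tfrac53|t|.
\]
For $\ell_4$, the sum times $|t|$ equals
\[
\frac13\Big|1+\frac{t(3+t)}{4+t}\Big|+\Big|1-t-\frac{t}{(1+t)(4+t)}\Big|+\frac13\Big|4+\frac{t^2}{1+t}\Big|,
\]
which is at most $\frac83+(0.284+1.338+0.092)|t|$. In all cases, $\cosh2d(o,\ell_j)\le\frac8{3|t|}+\frac74=\cosh2\rho$.

Let $U_\ell$ be the closed $\rho$-neighborhood of a lift $\ell$. It is convex. Regard $Y$ as the union of a solid torus about $c$ and truncated tetrahedra, and divide each truncated tetrahedron into four corners. Let $D_\ell\subset\Hy^3$ be the union of the lifted solid torus about $\ell$ and the adjoining corners. The sets $D_\ell$ cover $\Hy^3$, and we may take them to be subcomplexes of a $\pi_1(Y)$-invariant triangulation.

If several $D_\ell$ meet, then their lines belong to one tetrahedron. So the corresponding $U_\ell$ have nonempty convex intersection. By induction over skeleta, there is an equivariant map $\Hy^3\to\Hy^3$ that sends every $D_\ell$ into $U_\ell$. It descends to a self-map of $Y$ that is homotopic to the identity and hence surjective. Its image lies within $\rho$ of $c$.
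\end{proof}

\begin{proposition}\label{prop:core}
Let $n\ge3$. If a primitive closed geodesic of $Y$ other than $c$ has complex length $u'$, then $|\sinh\frac{u'}2|>|\sinh\frac u2|$.
\end{proposition}

\begin{proof}
Suppose that a nontrivial $g\in\pi_1(Y)$ has complex length $u'$ and $|\sinh\frac{u'}2|\le|\sinh\frac u2|$. By Lemma~\ref{lem:cover}, some point $p$ of some lift $\ell$ of $c$ is at distance $s\le\rho$ from the axis of $g$. Then
\begin{align*}
\cosh d(p,gp)&=\cos(\Im u')+2|\sinh\tfrac{u'}2|^2\cosh^2s\\
&\le1+\frac{|t|\,|4+t|}{2}\Big(\frac4{3|t|}+\frac{11}8\Big)\\
&\le1+2.108\,\big(\tfrac43+0.297\big)<4.44.
\end{align*}
By Lemma~\ref{lem:tube}, $g\ell=\ell$. So the axis of $g$ is a lift of $c$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Volume does not separate the Jester boundaries with labels $x$ and $-x$, and Proposition~\ref{prop:core} does not apply to them. Calcut and Du separated these pairs with computer assistance. We give a direct argument.

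\begin{lemma}\label{lem:jester}
The manifolds $\partial N_k$ and $\partial N_{-k-13}$ are not homeomorphic.
\end{lemma}

\begin{proof}
Let $X=X_{(+,+)}$. By Proposition~\ref{prop:exteriors}, $\Isom(X)=\{1,\iota,s_1,s_2\}$, where $\iota$ is the deck involution over Mazur's knot exterior. The involution $s_1$ is the marking-preserving half-turn in each block. Its fixed set is an equatorial diagonal of each octahedron. The involution $s_2$ exchanges the blocks and preserves each gluing sphere. Its fixed set is the simple arc in each sphere from the marked puncture to itself. Both $s_1$ and $s_2$ reverse $\mu$.

The map $\iota$ preserves the deformed shapes, so it extends to an isometry of $\partial N_k$. The filling curve projects to $k\mu+2\lambda_K$, where $\lambda_K$ is the zero framing of Mazur's knot~\cite[\S6]{cd}. Hence $\iota$ acts along $c$ with complex translation length $\pi i-ku/2$ modulo $u$. So $\iota$ is free if $k$ is odd, and its fixed set is $c$ if $k$ is even.

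Suppose the two manifolds are homeomorphic. Since $k$ and $-k-13$ have opposite parity, we may assume that $k$ is even. By Mostow rigidity, $Y=\partial N_k$ also has a free isometric involution. Let $H$ be the stabilizer of $c$ in the finite group $\Isom(Y)$. It injects into $\operatorname{Out}(\pi_1X)=\Isom(X)$, since an isometry of $Y$ is determined by its outer action on $\pi_1Y$. Elements of $H$ other than $1$ and $\iota$ reverse $c$. Thus $H$ is a $2$-group in which every element has a fixed point.

Every Sylow $2$-subgroup contains a free involution, so $H$ is a proper subgroup of one. Hence some $g\notin H$ normalizes $H$. The involution $s=g\iota g^{-1}\in H$ has fixed set $g(c)\ne c$, so it reverses $c$. Therefore $g(c)$ meets $c$ orthogonally in two points. One of the two arcs of $g(c)-c$ has length at most $\frac12\Re u<\frac34$.

This arc is properly homotopic in $X$ to a fixed arc of $s_1$ or $s_2$. Indeed, a lift of the arc to the universal cover of $X$ is fixed by an order two lift of $s$. That gives an order two automorphism of $\pi_1X$ preserving the two distinct peripheral subgroups at the ends of the arc. In the complete structure, this automorphism is the half-turn about the geodesic joining the two corresponding cusp points.

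Lift the arc to the universal cover of $Y$, and consider the lifts of $c$ at its ends. For $s_1$, they are congruent to $\ell_3$ and $ab\ell_3$, or to $a\ell_3$ and $b\ell_3$. For $s_2$, they are congruent to one of $\ell_1,\ell_2,\ell_3$ and its image under the meridian about another. In all cases, Section~\ref{sec:deform} puts them in the form $[\zeta,\sigma]$ and $[\zeta+2w,\sigma]$, where $w$ is $\frac u2$ or $\frac u2\pm i\phi$. By~\eqref{eq:inner}, their inner product is
\[
1-2\sinh^2w/\sinh^2\sigma.
\]
By~\eqref{eq:phi}, $\frac12|u|\le|w|<\frac\pi2$, so $|\sinh w|\ge\sin|w|\ge0.45|u|$. By~\eqref{eq:t} and $|t|\le0.4|u|$,
\[
|\sinh\sigma|=\frac{|t|}{2|1+t|^{1/2}}\le0.22|u|.
\]
So the inner product has modulus at least $7$. By~\eqref{eq:dist}, the arc has length greater than $2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If (3) holds, then the framed knots are equivalent by Proposition~\ref{prop:exteriors}, and (2) follows. Clearly (2) implies (1).

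Assume (1). A boundary with $n=1$ is either nonhyperbolic or has volume less than $v_8$, since Dehn filling decreases volume~\cite[Ch.~6]{thurston}. By Theorem~\ref{thm:volume} and Mostow rigidity, $\e$ and $\e'$ have the same length $n$. If $n\ge2$, then also $|x|=|x'|$.

Suppose $n\ge3$. The boundaries are isometric. By Proposition~\ref{prop:core}, an isometry of either orientation carries core to core. It restricts to a homeomorphism $X_\e\to X_{\e'}$ that matches the filling slopes. Proposition~\ref{prop:exteriors} gives (3).

Suppose $n=2$. By Lemma~\ref{lem:labels}, $x$ is an integer exactly when the two signs differ. So the signs differ in both sequences or agree in both. In the first case, $\e'$ is a cyclic permutation of both $\e$ and $-\e$, and (3) follows from $x'=\pm x$. In the second case, we may negate either pair to arrange $\e=\e'=(+,+)$. Lemma~\ref{lem:jester} excludes $x'=-x$, so $x'=x$.

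Suppose $n=1$. We may arrange $\e=\e'=(+)$, and then the result is known. As noted in~\cite[\S8]{cd}, all $\partial M_k$ have the same nonzero Casson invariant. So a homeomorphism between two of them preserves orientation, and $x=x'$ by~\cite[Thm.~1.8]{dlm}.
\end{proof}

Mazur's knot underlies Akbulut's cork~\cite{akbulut}. Long chains behave differently.

\begin{corollary}\label{cor:corks}
If $n\ge3$, then every diffeomorphism of $\partial M(\e,x)$ extends to a diffeomorphism of $M(\e,x)$. In particular, $M(\e,x)$ is not a cork.
\end{corollary}

\begin{proof}
Every diffeomorphism of a closed hyperbolic $3$-manifold is isotopic to an isometry~\cite{gmt}. By Proposition~\ref{prop:core}, the isometry preserves $c$, and hence it preserves the null-homologous slope $\mu$. Turned upside down, the $2$-handle is attached along $c$ with framing $\mu$. So the isometry extends over that handle, and then over $S^1\times D^3$ by~\cite{lp}.
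\end{proof}

\section{Proof of Theorem~\ref{thm:counter}}\label{sec:counter}

Call a compact, orientable $3$-manifold with boundary \emph{excellent} if it is irreducible, boundary-irreducible, anannular, atoroidal, and not a ball. By Thurston's hyperbolization theorem, an excellent link exterior is hyperbolic. We use two known results.

\begin{theorem}[Kawauchi~\cite{kawauchi}]\label{thm:kawauchi}
Let $\tau$ be a nonempty, finite union of disjoint proper arcs in a compact, connected, oriented $3$-manifold $Z$. Suppose $\tau$ meets every sphere in $\partial Z$ at least three times. Then there is a union of arcs $\tau^*$, joining the same pairs of endpoints, with excellent exterior and the following property. After any one arc is deleted from $\tau$ and the corresponding arc from $\tau^*$, the two pairs are diffeomorphic relative to $\partial Z$.
\end{theorem}

\begin{lemma}[Myers~{\cite[Lem.~2.1]{myers}}]\label{lem:myers}
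Let $Z'$ be obtained by cutting a compact, connected $3$-manifold $Z$ along a proper two-sided surface, each of whose components has negative Euler characteristic. Suppose that every component of $Z'$ is excellent. Suppose also that the two copies of the surface, and the closure of their complement in $\partial Z'$, are incompressible in $Z'$. Then $Z$ is excellent.
\end{lemma}

\begin{proposition}\label{prop:link}
There is a hyperbolic link $L=L_0\cup L_1\cup L_2$ in $\#^3(S^1\times S^2)$, together with disjoint spheres $S,S_0,S_1,S_2$, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item The $S_j$ are the belt spheres of the $1$-handles of $\natural^3(S^1\times D^3)$. The knot $L_j$ meets $S$ once, meets $S_j$ three times with signs $+,-,+$, and misses the other two spheres.
\item After an isotopy of $L_1\cup L_2$ in the complement of $S_0$, we have $|L_i\cap S_j|=\delta_{ij}$ for $i,j\in\{1,2\}$.
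\item An orientation-preserving diffeomorphism permutes the $L_j$ cyclically.
\item An orientation-reversing involution $\omega$ preserves each $L_j$ and each $S_j$, and exchanges the two sides of $S_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Z/3$ act on a $3$-ball by rotation. Remove three small open balls that it permutes cyclically. Call the result $Z$, with outer sphere $S$ and inner spheres $S_0,S_1,S_2$. Let $\tau_j$ consist of a radial arc from $S$ to $S_j$ and a small boundary-parallel arc with both ends on $S_j$. Choose these equivariantly.

Three half-disks bounded by the axis, which we call walls, divide $Z$ into sectors $Z_j\cong S^2\times[0,1]$ with $\tau_j\subset Z_j$. Equivariantly push a finger of each radial arc around the axis through the other two sectors. Now every sector meets every $\tau_j$, and every wall is punctured at least twice. Apply Theorem~\ref{thm:kawauchi} to the arcs in $Z_0$, and copy the result to the other sectors by rotation. This gives an invariant tangle $\tau^*=\tau_0^*\cup\tau_1^*\cup\tau_2^*$. Deleting $\tau_0^*$ deletes at least one arc from every sector. Hence
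\begin{equation}\label{eq:brunnian}
(Z,\tau_1^*\cup\tau_2^*)\cong(Z,\tau_1\cup\tau_2)\quad\text{relative to }\partial Z.
\end{equation}

Define an equivariant involution of $\partial Z$ as follows. On $S$, it is the identity. On $S_j$, it is a half-turn that fixes one end of the small arc and exchanges the other with the end of the radial arc. Use this involution to glue $(Z,\tau^*)$ to an oppositely oriented copy of itself. The result is $\#^3(S^1\times S^2)$, and the two copies of $\tau_j^*$ join to form one knot $L_j$. Properties (a) and (c) are clear. Exchanging the two copies gives $\omega$. Property (b) follows from~\eqref{eq:brunnian} by pushing one small arc across each of $S_1$ and $S_2$.

Finally, assemble the exterior of $L$ from the excellent exteriors in the sectors. First glue $Z_0$ to $Z_1$ along a wall, then attach $Z_2$ along the union of two walls, and then glue the two copies of $Z$. Each gluing surface has negative Euler characteristic. Each of its boundary curves is a meridian or a circle that has punctures on both sides in a boundary sphere. Such curves are essential in the boundaries of the pieces, and those boundaries are incompressible. So Lemma~\ref{lem:myers} applies at every step, and $L$ is hyperbolic.
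\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $E$ be the exterior of $L$, with cusp tori $T_0,T_1,T_2$. By (a), each meridian is null-homologous in $E$, and longitudes of the $L_j$ form a basis of $H_1(E)\cong\Z^3$. So isometries of $E$ carry meridians to meridians. Label the framings of each $L_j$ by real numbers, using the cusp shape as in Section~\ref{sec:oct}. By (c) and (d), the three sets of labels are the same coset of $\Z$, and this coset is closed under negation.

Let $W(x_0,x_1,x_2)$ be obtained by attaching $2$-handles to $\natural^3(S^1\times D^3)$ along $L$ with the indicated framings. Fix a large positive label $s$. By (d), (c), and~\cite{lp},
\begin{equation}\label{eq:cosmetic}
W(s,-s,s)\cong-W(-s,s,-s)\cong-W(-s,-s,s).
\end{equation}
By (b), the handles along $L_1$ and $L_2$, with framings $-s$ and $s$, cancel two $1$-handles. This leaves $S^1\times D^3$, and $L_0$ becomes a knot $\kappa_s\subset S^1\times S^2$. The sphere $S_0$ survives as the remaining belt sphere. It meets $\kappa_s$ three times, and once algebraically. By~\eqref{eq:cosmetic}, two different framings of $\kappa_s$ give diffeomorphic $4$-manifolds.

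The exterior of $\kappa_s$ is obtained by filling $T_1$ and $T_2$. By Thurston's Dehn surgery theorem, it is hyperbolic for large $s$, and the two cores are its two shortest closed geodesics. Its volume tends to $\vol(E)$ from below, so we obtain infinitely many knots. It remains to prove chirality.

Suppose that the exterior of $\kappa_s$ has an orientation-reversing self-homeomorphism. Replace it by an isometry, drill the two cores, and apply rigidity again. We obtain an orientation-reversing isometry $f$ of $E$ that preserves $T_0$ and the pair of filling slopes. Since $f$ negates labels, it exchanges $T_1$ and $T_2$.

The punctured spheres $S$ and $S_0$ are incompressible in $E$ by construction. By Adams~\cite{adams}, we may take them to be totally geodesic, hence meridional. We also replace $\omega$ by the isometry homotopic to it. The class $\xi\in H^1(E)$ dual to $S_0$ generates the group of classes that vanish on $T_1\cup T_2$. So $f^*\xi=\pm\xi$, while $\omega^*\xi=-\xi$. Let $g$ be whichever of $f$ and $\omega f$ fixes $\xi$.

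By Lemma~\ref{lem:disjoint}, the surfaces $g^m(S_0)$ are pairwise equal or disjoint, and they miss $S$. They are connected and all dual to $\xi$. So they cut $E$ into pieces arranged in a single cycle, which $g$ rotates. One piece contains the connected set $S\cup T_1\cup T_2$, and $g$ preserves that piece. Hence $g$ preserves $S_0$ and each of its sides.

Since $g$ fixes $\xi$, it preserves the cyclic order on $T_0$ of the three boundary circles of $S_0$, as well as their signs $+,-,+$. So it preserves each circle. Thus $g|_{S_0}$ is the identity or the reflection in the seams. It is not the identity, because $g$ exchanges $T_1$ and $T_2$. Therefore $g$ is an orientation-reversing involution, and so $g=f$. Its fixed set contains a totally geodesic surface of finite area, and it acts by a reflection on each meridian of $T_0$.

Now extend $f$ over the two fillings and the neighborhood of $\kappa_s$ to an involution of $S^1\times S^2$. The fixed set gains only an annulus or a M\"obius band. So it contains a closed surface of negative Euler characteristic, whose mod $2$ Betti numbers sum to at least $5$. Smith's inequality~\cite[Ch.~III]{bredon} bounds this sum by the corresponding sum for $S^1\times S^2$, which is $4$. That contradiction proves chirality.
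\end{proof}

\section{Conclusion}

Calcut and Du~\cite[\S8]{cd} conjectured from numerical evidence that
\[
\vol(\partial N_k)=\vol(\partial N_{-k-13})
\]
and announced a proof in forthcoming work. They also conjectured that these volumes increase strictly as $k$ moves away from $-\frac{13}2$. Both statements are contained in the case $n=2$ of Theorem~\ref{thm:volume}.

The same method reaches Mazur's own manifolds when $|x|\ge5$. On the disk $|u|\le1.2$, Lemma~\ref{lem:series} gives $|\Theta/u-\frac94|<0.19$. So for $n=1$ and $|x|\ge5$, the map in Proposition~\ref{prop:solve} sends this disk into its interior. On the disk, the argument of each shape differs from $\pi/2$ by at most
\[
\tfrac{\sqrt{13}}4|u|+|\phi-\tfrac u2|+|\sigma|<1.09+0.14+0.24<\pi/2.
\]
The proof of Theorem~\ref{thm:volume} then shows that $\vol(\partial M_k)$ increases strictly as $k$ increases from $2$ or decreases from $-9$. The remaining comparisons in the monotonicity conjecture of~\cite{cd} for Mazur manifolds involve only eight volumes, which are listed numerically in~\cite[Table~4]{cd}.

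For $n\ge2$, volume records exactly the number of clasps and the absolute value of the framing label. By Lemma~\ref{lem:labels} and Theorem~\ref{thm:main}, the number of distinct boundaries sharing one volume can therefore grow exponentially with $n$. The core geodesic recovers the information that volume loses. Theorem~\ref{thm:counter} shows that hyperbolicity, chirality, and a thrice-punctured sphere are not enough for the boundary to determine the framing. It would be interesting to know whether every such failure for a hyperbolic knot comes from a symmetric link, as ours do.

\end{document}
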